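\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{stabilityproblem}{Hyers--Ulam stability problem for cones}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ult}{\mathcal U}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Stability and instability of isometries of positive cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the Hyers--Ulam stability problem for positive cones of ordered Banach spaces. The answer is positive, with a universal constant, as soon as one of the two cones satisfies $\inf\{\|e\|:-e\leq u\leq e\}\leq\|u\|$ for all $u$: every surjective $\eps$-isometry fixing zero is within $8\eps$ of a linear isometry. For $\delta$-surjective maps we obtain $38\eps$, whatever the value of $\delta$. The hypothesis holds in all Banach lattices, $C^*$-algebras, preduals of von Neumann algebras, symmetric operator spaces, order unit spaces and base norm spaces, and it holds for every generating cone after an equivalent renorming. For Banach lattices the optimal constant is $4$. Without the hypothesis the answer is negative. There are norms on $\ell^1$, arbitrarily close to the usual one, for which the usual positive cone has a bijective $\eps$-isometry at infinite distance from all of its surjective isometries.
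\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with a positive cone $C$. In many examples the cone is the object of interest: its elements are measures, positive operators or unnormalized states, and $X$ is introduced in order to measure their differences. It is then natural to ask whether the distances between points of $C$ determine its linear structure, and whether they still do so when they are known only up to a bounded error. For maps between whole Banach spaces these questions are answered by the Mazur--Ulam theorem and by Gevirtz's solution \cite{Gevirtz} of the problem of Hyers and Ulam \cite{HU}. The proofs use reflections in points, which a proper cone does not have.

For cones, stability has been established one class of spaces at a time. Most recently, Looi \cite{Looi} proved it for the positive trace-class operators. In this paper we treat the general problem. We show that a single inequality between norm and order, imposed on only one of the two cones, implies stability with a universal constant. We find the optimal constant for Banach lattices. We also show that stability can fail when the inequality is weakened by a factor arbitrarily close to one.

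\subsection{The spaces and their cones}

All Banach spaces are real. A \emph{cone} in $X$ is a nonempty closed set $C$ which is stable under addition and under multiplication by nonnegative scalars. It may contain lines. We write $u\leq e$ if $e-u\in C$. The cone is \emph{generating} if $C-C=X$, and \emph{total} if $C-C$ is dense in $X$. We call $C$ \emph{absolutely dominating} if
\begin{equation}
 \inf\{\|e\|:-e\leq u\leq e\}\leq\|u\|,\qquad u\in X.
 \label{eq:domination}
\end{equation}
This is a classical condition \cite{BR}; equality in \eqref{eq:domination} defines the regular ordered Banach spaces of Davies \cite{Davies}. If $-e\leq u\leq e$, then $e\in C$ and $2u=(e+u)-(e-u)$. In particular, an absolutely dominating cone is generating.

The choice $e=|u|$ verifies \eqref{eq:domination} in every Banach lattice. It does the same in the self-adjoint part of a $C^*$-algebra, of the predual of a von Neumann algebra, of a noncommutative $L^p$ space, and of a symmetric Banach space of measurable operators. Order unit spaces and base norm spaces satisfy \eqref{eq:domination} by the definition of their norms, and so does the cone $C=X$ in any Banach space. Finally, every generating cone is absolutely dominating for the norm
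\[
 u\mapsto\inf\{\|c\|+\|c'\|:u=c-c',\ c,c'\in C\},
\]
which is equivalent to the original norm by the Krein--\v{S}mulian theorem.

\subsection{The stability problem and main results}

Let $C\subset X$ and $D\subset Y$ be cones, and let $\eps,\delta\geq0$. A map $T:C\to D$ is an \emph{$\eps$-isometry} if
\[
 \bigl|\|T(x)-T(y)\|-\|x-y\|\bigr|\leq\eps,\qquad x,y\in C.
\]
It is \emph{standard} if $T(0)=0$, and \emph{$\delta$-surjective} if for each $y\in D$ there is $x\in C$ with $\|T(x)-y\|\leq\delta$. Such a map need not be continuous, injective or order preserving.

\begin{stabilityproblem}
Let $C\subset X$ and $D\subset Y$ be generating cones. Is there $K<\infty$ such that every standard surjective $\eps$-isometry $T:C\to D$ satisfies
\[
 \sup_{x\in C}\|T(x)-Ux\|\leq K\eps
\]
for some surjective linear isometry $U:X\to Y$ with $U(C)=D$?
\end{stabilityproblem}

Our main theorem gives a positive answer under \eqref{eq:domination}.

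\begin{theorem}\label{thm:main}
Let $C\subset X$ and $D\subset Y$ be total cones, at least one of which is absolutely dominating. Let $T:C\to D$ be a $\delta$-surjective $\eps$-isometry. There is a unique surjective linear isometry $U:X\to Y$ such that $U(C)=D$ and $T-U$ is bounded on $C$. If $T$ is surjective, then
\begin{equation}
 \|T(x)-T(y)-U(x-y)\|\leq8\eps,\qquad x,y\in C.
 \label{eq:main}
\end{equation}
If $T$ is standard and $\delta$ is arbitrary, then
\begin{equation}
 \|T(x)-Ux\|\leq38\eps,\qquad x\in C.
 \label{eq:main-delta}
\end{equation}
\end{theorem}

The case $\eps=0$ of \eqref{eq:main} is a Mazur--Ulam theorem: every isometry of an absolutely dominating cone onto any other cone is affine. The first assertion shows that each of the ordered spaces listed above is determined by the large-scale metric geometry of its cone.

For normal functionals the proof gives smaller constants.

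\begin{corollary}\label{cor:preduals}
Let $\mathcal M$ and $\mathcal N$ be von Neumann algebras, and let $T:\mathcal M_*^+\to\mathcal N_*^+$ be a surjective $\eps$-isometry. There is a Jordan $*$-isomorphism $J:\mathcal N\to\mathcal M$ such that
\[
 \|T(\omega)-\omega\circ J\|\leq\frac92\eps,\qquad \omega\in\mathcal M_*^+.
\]
For standard $\delta$-surjective maps the same conclusion holds with the bound $3\eps$.
\end{corollary}

For $\mathcal M=\mathcal N=B(H)$ this is \cite[Theorem~1.3 and Corollary~1.4]{Looi}. For Banach lattices we obtain the best possible constant.

\begin{theorem}\label{thm:lattice}
Let $X$ and $Y$ be Banach lattices, and let $T:X_+\to Y_+$ be a surjective $\eps$-isometry. There is a surjective lattice isometry $U:X\to Y$ such that, for all $x,y\in X_+$, the vector $w=T(x)-T(y)-U(x-y)$ satisfies
\begin{equation}
 \|w_+\|\leq2\eps,\qquad \|w_-\|\leq2\eps.
 \label{eq:lattice}
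\end{equation}
Thus the stability problem has a positive answer with $K=4$, and no smaller constant works for all Banach lattices. For $X=Y=\ell^p$, $1<p<\infty$, the optimal constant is $2^{1+1/p}$.
\end{theorem}

Our last result shows that the answer for general generating cones is negative.

\begin{theorem}\label{thm:instability}
Let $C$ be the usual positive cone of $\ell^1$, and let $\eta>0$. There is a norm on $\ell^1$ with $\|x\|_1\leq\|x\|\leq(1+\eta)\|x\|_1$ which has the following property. For each $\eps>0$ there is a homeomorphism $T$ of $C$ which is a standard $\eps$-isometry and satisfies
\[
 \sup_{x\in C}\|T(x)-\Phi(x)\|=\infty
\]
whenever $\Phi$ is an affine map of $\ell^1$ or a surjective isometry of $C$.
\end{theorem}

For this norm, \eqref{eq:domination} holds with $(1+\eta)\|u\|$ on the right. Hence Theorem~\ref{thm:main} becomes false if the constant $1$ in \eqref{eq:domination} is replaced by any larger number, even if $K$ is allowed to depend on the spaces and on the map.

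\subsection{Related work}

For whole Banach spaces, the optimal constant in Gevirtz's theorem is $2$, by a result of Omladi\v{c} and \v{S}emrl \cite{OS}. \v{S}emrl and V\"ais\"al\"a \cite{SV} extended this to $\delta$-surjective maps. Mankiewicz \cite{Mankiewicz} proved that surjective isometries between convex sets with nonempty interior are affine. This fails for general convex sets \cite[Section~2]{MO}, and many of our cones have empty interior.

Cheng, Tu and Zhang \cite{CTZ} studied a weak form of stability on wedges. Norm estimates were obtained by Sun \cite{Sun} for the cones of $L^p$, $1<p<\infty$, and by Sun, Sun and Wang \cite{SSW} and Vestfrid \cite{Vestfrid} for cones of continuous functions.

The closest general result is that of Dong, Leung and Li \cite[Theorem~5.2]{DLL}; see also the account in \cite[Section~3]{HO}. Besides a domination condition, they make several assumptions on positive functionals. In particular, the directional derivatives of the norm at positive vectors must be computed by positive functionals, which already fails in the two-dimensional space $\ell^1_2$. Their error is $2\eps$ times a norming constant. The theorem covers $C^*$-algebras and the Schatten classes with $1<p<\infty$, and Hatori and Oi \cite{HO} showed that it covers JB-algebras. For $C^*$-algebras and JB-algebras it gives the constant $2$, which is better than our general constant. The upper bound $2^{1+1/p}$ for $\ell^p$ is an estimate of the same form, and for that space our contribution is the matching example.

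Spaces whose norm is additive on the cone have needed different arguments. As reported in \cite{Looi}, Dong, Leung, Li and Zhang \cite{DLLZ} obtained the constant $2$ for $L^1$ and an operator norm estimate for the trace class. Looi \cite{Looi} deduced trace norm stability from that estimate. To our knowledge, the problem was open for general Banach lattices, for preduals of general von Neumann algebras, and for general generating cones.

We do not use any of these stability theorems, but we borrow several ideas. Testing an approximate isometry against norming functionals of distant points goes back to Figiel \cite{Figiel} for exact isometries, and it is the basic tool in \cite{OS,DLL,Looi}. Lemma~\ref{lem:rays}(c) adapts the comparison of three distances in \cite[Theorem~4.1]{Looi}. The reduction of additivity to the rigidity of a conjugated translation, used in Lemma~\ref{lem:exact}, appears in \cite{HO} for JB-algebras. The main new step is Lemma~\ref{lem:decomposition}, which joins the two kinds of spaces just described. It shows that an error which is invisible from the directions of the cone has a decomposition on which the norm is almost additive.

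\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} contains the facts about sublinear functionals and ultrapowers that we need. Section~\ref{sec:rigidity} proves a rigidity theorem for maps which are asymptotic to the identity. In Section~\ref{sec:stability} we use it first to construct $U$ and then to estimate $T-U$, which proves Theorem~\ref{thm:main} and Corollary~\ref{cor:preduals}. Theorem~\ref{thm:lattice} is proved in Section~\ref{sec:lattices}, and Theorem~\ref{thm:instability} in Section~\ref{sec:instability}.

\section{Preliminaries}\label{sec:preliminaries}

We write $B_{X^*}$ for the closed unit ball of $X^*$, and $C^*$ for the set of functionals in $X^*$ which are nonnegative on the cone $C$. By the bipolar theorem, $z\in C$ if and only if $\chi(z)\geq0$ for all $\chi\in C^*$.

\subsection{Sublinear functionals and their derivatives}

Let $P:X\to\mathbb R$ be continuous and sublinear, and let $a,u\in X$. The quantity $P(ta+u)-tP(a)$ is nonincreasing in $t>0$, and its limit is the directional derivative
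\begin{equation}
 \begin{aligned}
 P_a(u)&:=\lim_{t\to\infty}\bigl(P(ta+u)-tP(a)\bigr)\\
 &=\max\{\varphi(u):\varphi\in X^*,\ \varphi\leq P,\ \varphi(a)=P(a)\}.
 \end{aligned}
 \label{eq:derivative}
\end{equation}
The second equality is the usual consequence of the Hahn--Banach theorem; see \cite{Phelps}. Thus $P_a$ is again continuous and sublinear, and $P(a+u)\geq P(a)+P_a(u)$.

When $P$ is the norm, we write $p_a$ for $P_a$ and put
\[
 F_a=\{\varphi\in B_{X^*}:\varphi(a)=\|a\|\}.
\]
Then $p_a(u)=\max_{\varphi\in F_a}\varphi(u)$ and $p_a(-a)=-\|a\|$. A linear functional satisfies $\varphi\leq p_a$ exactly when it belongs to $F_a$.

All our comparisons along rays are instances of the following lemma. We will apply it both to the norm and to its derivatives.

\begin{lemma}\label{lem:transfer}
Let $P$ be continuous and sublinear, let $a,u,u'\in X$, and let $\alpha,\beta\geq0$. Suppose that $a_t\in X$, that $a_t/t\to a$ as $t\to\infty$, and that for all $t>0$,
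\[
 P(a_t+u')\geq P(ta+u)-\alpha,\qquad P(a_t)\leq tP(a)+\beta.
\]
Then $P_a(u')\geq P_a(u)-\alpha-\beta$. In particular, $P_a(u'-u)\geq-\alpha-\beta$.
\end{lemma}

\begin{proof}
For $0<s\leq t$, sublinearity gives $P(a_t+u')\leq P(\frac sta_t+u')+(1-\frac st)P(a_t)$. Therefore
\[
 P_a(u)-\alpha-\beta\leq P(a_t+u')-P(a_t)
 \leq P\Bigl(\frac sta_t+u'\Bigr)-P\Bigl(\frac sta_t\Bigr).
\]
We let $t\to\infty$ and then $s\to\infty$. The last assertion follows from the subadditivity of $P_a$.
\end{proof}

\subsection{Ultrapowers and minimal decompositions}

Fix a free ultrafilter $\ult$ on $\mathbb N$. The ultrapower $X_\ult$ consists of the classes $[x_n]$ of bounded sequences in $X$, with norm $\lim_\ult\|x_n\|$. We identify $X$ with the classes of constant sequences. If $C$ is a cone in $X$, the classes of bounded sequences in $C$ form a closed set, and hence a cone $C_\ult$; see \cite{Heinrich} for background.

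We call $v=c-c'$ a \emph{minimal decomposition} if $c,c'\in C$ and
\[
 \|c\|=\inf_{z\in C}\|v+z\|.
\]
In a Banach lattice, $v=v_+-v_-$ is an example. In general we obtain one by passing to the ultrapower.

\begin{lemma}\label{lem:ultrapower}
If $C$ is absolutely dominating, then so is $C_\ult$, and every $v\in X$ has a minimal decomposition with respect to $C_\ult$.
\end{lemma}

\begin{proof}
Given $u=[u_n]$, choose $e_n\geq\pm u_n$ with $\|e_n\|\leq\|u_n\|+1/n$. Then $[e_n]\geq\pm u$ and $\|[e_n]\|\leq\|u\|$.

For $v\in X$, the infimum $\rho$ of $\|v+z\|$ is the same over $C$ as over $C_\ult$. Choose $z_n\in C$ with $\|v+z_n\|\to\rho$, and then $c_n\geq\pm(v+z_n)$ with $\|c_n\|\leq\|v+z_n\|+1/n$. Both $c_n$ and $c_n-v$ belong to $C$, so $\|c_n\|\to\rho$. We take $c=[c_n]$ and $c'=[c_n-v]$.
\end{proof}

\section{Rigidity on the cone}\label{sec:rigidity}

We say that $S:C\to C$ is \emph{asymptotic to the identity} if for every $\eta>0$ there is $K_\eta<\infty$ such that
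\begin{equation}
 \|S(x)-x\|\leq\eta\|x\|+K_\eta,\qquad x\in C.
 \label{eq:asymptotic}
\end{equation}
An $\eps$-isometry is bounded on bounded sets, so for such a map this means that $\|S(x)-x\|=o(\|x\|)$ as $\|x\|\to\infty$. We measure the failure of $S$ to be a translation by
\[
 v(x,y):=(S(x)-S(y))-(x-y).
\]

\begin{theorem}\label{thm:rigidity}
Let $C$ be absolutely dominating, and let $S:C\to C$ be an $\eps$-isometry which is asymptotic to the identity.
\begin{enumerate}
\item[(i)] If $\eps=0$, then $v(x,y)=0$ for all $x,y\in C$.
\item[(ii)] If $S$ is $\delta$-surjective, then $\|v(x,y)\|\leq8\eps+2\delta$ for all $x,y\in C$.
\item[(iii)] If $S(0)=0$ and $L:=\sup_{x\in C}\|S(x)-x\|$ is finite, then $L\leq38\eps$.
\end{enumerate}
\end{theorem}

The proof has three steps. We first compare distances to remote points of the cone. This gives only partial information about $v(x,y)$; in $\ell^1$, strictly positive directions detect nothing but the sum of its coordinates. Next we show that this information makes the norm almost additive on a minimal decomposition $v(x,y)=c-c'$. Finally we compare distances along rays in the two directions $c$ and $c'$.

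\subsection{Comparisons along rays}

Surjectivity will be used only through the following property:
\begin{equation}
 \begin{gathered}
 \text{for each $w\in C$ there is $z\in C$ such that}\\
 \bigl|\|w-S(y)\|-\|z-y\|\bigr|\leq\eps+\delta
 \quad\text{for all }y\in C.
 \end{gathered}
 \label{eq:range}
\end{equation}
A $\delta$-surjective $\eps$-isometry has this property, since we can choose $z$ with $\|S(z)-w\|\leq\delta$.

\begin{lemma}\label{lem:rays}
Let $C$ be any cone, and let $S:C\to C$ be an $\eps$-isometry which is asymptotic to the identity. Let $x,y,c,c'\in C$, and put $v=v(x,y)$.
\begin{enumerate}
\item[(a)] We have $p_c(S(x)-S(y))\geq p_c(x-y)-2\eps$ and $p_c(\pm v)\geq-2\eps$.
\item[(b)] If \eqref{eq:range} holds, then $p_c(S(x)-S(y))\leq p_c(x-y)+2\eps+2\delta$.
\item[(c)] If $\|c'-c\|=\|c\|+\|c'\|$, then $p_{c'-c}(v)\geq-3\eps$. If moreover $v=c-c'$, then $\|v\|\leq3\eps$.
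\end{enumerate}
\end{lemma}

\begin{proof}
In each part we apply Lemma~\ref{lem:transfer} to the norm. Put $u=x-y$ and $u'=S(x)-S(y)$, so that $u'-u=v$.

For (a), take $a=c$ and $a_t=S(x+tc)-S(x)$. Then $a_t/t\to c$ by \eqref{eq:asymptotic}, and $a_t+u'=S(x+tc)-S(y)$. The hypotheses of the lemma hold with $\alpha=\beta=\eps$. Interchanging $x$ and $y$ gives the estimate for $-v$.

For (b), let $z_t$ be the point which \eqref{eq:range} assigns to $w_t=S(x)+tc$. Testing at $x$, $y$ and $z_t$, we obtain
\[
 \|z_t-x\|\leq t\|c\|+\eps+\delta,\qquad
 \|z_t-y\|\geq\|tc+u'\|-\eps-\delta,
\]
and $\|w_t-S(z_t)\|\leq\eps+\delta$. The first inequality and \eqref{eq:asymptotic} give $\|S(z_t)-z_t\|=o(t)$, so the last one gives $z_t/t\to c$. We apply the lemma with $a_t=z_t-x$ and $\alpha=\beta=\eps+\delta$, with the roles of $u$ and $u'$ exchanged.

For (c), take $a=c'-c$ and
\[
 a_t=\bigl(S(x+tc')-S(x)\bigr)-\bigl(S(y+tc)-S(y)\bigr).
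\]
Then $\|a_t\|\leq t\|c'\|+t\|c\|+2\eps=t\|a\|+2\eps$, while
\[
 \|a_t+u'\|=\|S(x+tc')-S(y+tc)\|\geq\|ta+u\|-\eps.
\]
Hence $p_a(v)\geq-3\eps$. If $v=-a$, then $p_a(v)=-\|v\|$.
\end{proof}

\subsection{Decomposition of the error}

The next lemma passes from the conclusion of Lemma~\ref{lem:rays}(a) to an approximate form of the hypothesis of Lemma~\ref{lem:rays}(c).

\begin{lemma}\label{lem:decomposition}
Let $C$ be absolutely dominating, let $\theta\geq0$, and let $v\in X$ satisfy
\begin{equation}
 p_z(v)\geq-\theta,\qquad p_z(-v)\geq-\theta,\qquad z\in C.
 \label{eq:invisible}
\end{equation}
If $v=c-c'$ is a minimal decomposition, then
\[
 p_c(-c')\geq\|c'\|-2\theta.
\]
\end{lemma}

\begin{proof}
We must find a functional in $F_c$ which almost norms $-c'$. It will be a difference of two positive functionals.

The functional $N(u)=\inf_{z\in C}\|u+z\|$ is sublinear, is bounded above by the norm, and vanishes on $-C$. By the Hahn--Banach theorem there is a linear $\psi\leq N$ with $\psi(v)=N(v)=\|c\|$. Then $\psi\in B_{X^*}\cap C^*$. Since $\psi(c)-\psi(c')=\|c\|$, we have
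\begin{equation}
 \psi(c)=\|c\|,\qquad \psi(c')=0.
 \label{eq:psi}
\end{equation}

Let $A=\{\varphi\in B_{X^*}:\varphi(v)\leq\theta\}$. By the second inequality in \eqref{eq:invisible}, $A$ meets $F_z$ for every $z\in C$. We claim that $\psi\in A-C^*$. This set is convex and weak star closed, because $A$ is weak star compact. If it did not contain $\psi$, there would be $z\in X$ with
\[
 \psi(z)>\sup\{\varphi(z)-\chi(z):\varphi\in A,\ \chi\in C^*\}.
\]
The supremum is finite only if $\chi(z)\geq0$ for all $\chi\in C^*$, that is, only if $z\in C$. It is then at least $\|z\|$, which contradicts $\|\psi\|\leq1$. Thus there is $\chi\in C^*$ such that
\begin{equation}
 \|\psi+\chi\|\leq1,\qquad (\psi+\chi)(v)\leq\theta.
 \label{eq:chi}
\end{equation}
The first inequality and \eqref{eq:psi} force $\chi(c)=0$. The second then reads $\chi(c')\geq\|c\|-\theta$.

We now use \eqref{eq:domination} to change the sign of $\chi$. If $-e\leq u\leq e$, then
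\[
 (\psi-\chi)(u)\leq\psi(e)+\chi(e)\leq\|e\|.
\]
Taking the infimum over $e$ gives $\|\psi-\chi\|\leq1$. Hence $\psi-\chi\in F_c$, and
\[
 p_c(-c')\geq(\psi-\chi)(-c')=\chi(c')\geq\|c\|-\theta.
\]
Finally, the first inequality in \eqref{eq:invisible} gives
\[
 \|c\|=\|c'+v\|\geq\|c'\|+p_{c'}(v)\geq\|c'\|-\theta.
 \qedhere
\]
\end{proof}

\subsection{Proof of the rigidity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Fix $x,y\in C$, with $x=0$ in case (iii), and put $v=v(x,y)$. We first arrange that $v$ has a minimal decomposition. For each point of $C_\ult$, select a representing sequence $(x_n)$ in $C$, using constant sequences for the points of $C$, and send that point to $[S(x_n)]$. This extends $S$ to an $\eps$-isometry of $C_\ult$ into itself. The extension satisfies \eqref{eq:asymptotic}, and in case (iii) it has the same value of $L$. In case (ii) it satisfies \eqref{eq:range}: given $[w_n]$, the points $z_n$ assigned to $w_n$ form a bounded sequence, and $[z_n]$ has the required property. By Lemma~\ref{lem:ultrapower}, we may therefore assume that $v=c-c'$ is a minimal decomposition, provided that in (ii) we use only \eqref{eq:range}.

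Put $P=p_c$. Lemmas~\ref{lem:rays}(a) and~\ref{lem:decomposition} give
\begin{equation}
 P(-c')\geq\|c'\|-4\eps.
 \label{eq:almost-additive}
\end{equation}

(i) If $\eps=0$, then $\|c-c'\|\geq\|c\|+P(-c')\geq\|c\|+\|c'\|$. Hence $v=0$ by Lemma~\ref{lem:rays}(c).

(ii) By parts (a) and (b) of Lemma~\ref{lem:rays}, $S$ almost preserves the values of $P$ on differences. We can therefore differentiate a second time. With $a_t=S(x)-S(x+tc')$, those two parts give
\begin{align*}
 P\bigl(a_t+S(y)-S(x)\bigr)&\geq P(-tc'+y-x)-2\eps,\\
 P(a_t)&\leq tP(-c')+2\eps+2\delta.
\end{align*}
Lemma~\ref{lem:transfer} yields $P_{-c'}(-v)\geq-4\eps-2\delta$. By \eqref{eq:derivative}, there is $\varphi\in F_c$ with $\varphi(-c')=P(-c')$ and $\varphi(v)\leq4\eps+2\delta$. On the other hand, \eqref{eq:almost-additive} gives
\[
 \varphi(v)=\|c\|+P(-c')\geq\|c\|+\|c'\|-4\eps\geq\|v\|-4\eps.
\]
Thus $\|v\|\leq8\eps+2\delta$.

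(iii) Here $v=y-S(y)$. We cannot use Lemma~\ref{lem:rays}(b), because its error involves $\delta$. We replace $c'$ by a nearby direction along which the upper estimate holds for a different reason. The function
\[
 H(z)=\|z\|-P(-z)
\]
is continuous, nonnegative and positively homogeneous on $C$, and $H(c')\leq4\eps$ by \eqref{eq:almost-additive}. Ekeland's variational principle \cite{Ekeland}, on the complete metric space $C$, provides $e\in C$ such that
\begin{equation}
 H(e)+\tfrac12\|e-c'\|\leq4\eps,\qquad
 H(z)\geq H(e)-\tfrac12\|z-e\|\quad(z\in C).
 \label{eq:ekeland}
\end{equation}
Taking $z=S(te)/t$ gives $H(S(te))\geq tH(e)-L/2$. Since $S(0)=0$, we also have $\|S(te)\|\leq t\|e\|+\eps$. Therefore
\[
 P(-S(te))=\|S(te)\|-H(S(te))\leq tP(-e)+\eps+L/2.
\]
By Lemma~\ref{lem:rays}(a), $P(S(y)-S(te))\geq P(y-te)-2\eps$. Lemma~\ref{lem:transfer}, with $a_t=-S(te)$, now gives $P_{-e}(-v)\geq-3\eps-L/2$. Thus there is $\varphi\in F_c$ with $\varphi(-e)=P(-e)$ and $\varphi(v)\leq3\eps+L/2$. The first inequality in \eqref{eq:ekeland} shows that
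\begin{align*}
 \varphi(v)=\|c\|+\varphi(-c')
 &\geq\|c\|+\|e\|-H(e)-\|e-c'\|\\
 &\geq\|c\|+\|c'\|-H(e)-2\|e-c'\|
 \geq\|v\|-16\eps.
\end{align*}
Hence $\|S(y)-y\|\leq19\eps+L/2$. We take the supremum over $y$. As $L$ is finite, it follows that $L\leq38\eps$.
\end{proof}

\section{Stability on absolutely dominating cones}\label{sec:stability}

Theorem~\ref{thm:rigidity} concerns self-maps, and at first we have no linear map with which to identify the two cones. We produce self-maps by transporting the operations of $D$ to $C$. Transporting a translation settles the case of exact isometries. Transporting multiplication by $2$ then shows that the dyadic rescalings of an approximate isometry converge.

\subsection{Construction of a linear isometry}

\begin{lemma}\label{lem:exact}
Let $C\subset X$ be absolutely dominating, and let $D\subset Y$ be any cone. Every standard surjective isometry $T:C\to D$ extends to a linear isometry of $X$ onto $D-D$.
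\end{lemma}

\begin{proof}
Fix $b\in C$ and put $S(x)=T^{-1}(T(x)+T(b))$. This is an isometry of $C$ into itself, with $S(0)=b$ and $\|S(x)-x\|=\|T(b)\|$. By Theorem~\ref{thm:rigidity}(i), $S(x)=x+b$. Thus $T$ is additive. Being continuous, it is also positively homogeneous. Hence $x-y\mapsto T(x)-T(y)$ is a well-defined linear isometry of $C-C=X$ onto $D-D$.
\end{proof}

We call a map between cones a \emph{rough isometry} if it is a $\delta$-surjective $\eps$-isometry for some finite $\delta$ and $\eps$. A composition of rough isometries is a rough isometry. Given such a map $T:C\to D$, choose $W:D\to C$ with $\|T(W(y))-y\|\leq\delta$. Then
\begin{equation}
 \bigl|\|W(y)-x\|-\|y-T(x)\|\bigr|\leq\eps+\delta,
 \qquad x\in C,\ y\in D.
 \label{eq:inverse}
\end{equation}
The map $W$ is an $(\eps+2\delta)$-isometry, and \eqref{eq:inverse} with $y=T(x)$ shows that it is $(\eps+\delta)$-surjective.

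\begin{lemma}\label{lem:linear}
Let $C\subset X$ be absolutely dominating, let $D\subset Y$ be total, and let $T:C\to D$ be a rough isometry. There is a surjective linear isometry $U:X\to Y$ such that $U(C)=D$ and $T-U$ is bounded on $C$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
 \|T(2x)-2T(x)\|=o(\|x\|)\qquad\text{as }\|x\|\to\infty.
 \label{eq:doubling}
\end{equation}
Otherwise there are $\theta>0$ and $x_n\in C$ with $r_n=\|x_n\|\to\infty$ and $\|T(2x_n)-2T(x_n)\|\geq\theta r_n$. Since $\eps/r_n\to0$, the formula
\[
 \widehat T[z_n]=[T(r_nz_n)/r_n]
\]
defines a standard isometry $\widehat T:C_\ult\to D_\ult$, independently of the choice of representatives. It is surjective, since it sends $[W(r_ny_n)/r_n]$ to $[y_n]$. By Lemmas~\ref{lem:ultrapower} and~\ref{lem:exact}, $\widehat T(2z)=2\widehat T(z)$ for all $z\in C_\ult$. This fails for $z=[x_n/r_n]$, and \eqref{eq:doubling} follows.

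Now put $S(x)=\frac12W(2T(x))$. This is a rough isometry of $C$, because it is the composition of $T$ with the rough isometry $y\mapsto\frac12W(2y)$. By \eqref{eq:inverse},
\begin{equation}
 \bigl|2\|S(x)-x\|-\|2T(x)-T(2x)\|\bigr|\leq\eps+\delta.
 \label{eq:doubling-map}
\end{equation}
In view of \eqref{eq:doubling}, $S$ is asymptotic to the identity. Theorem~\ref{thm:rigidity}(ii), with $y=0$, shows that $S(x)-x$ is bounded. Using \eqref{eq:doubling-map} again, we obtain
\[
 M:=\sup_{x\in C}\|T(2x)-2T(x)\|<\infty.
\]

Consecutive terms of the sequence $2^{-n}T(2^nx)$, $n\geq0$, differ by at most $2^{-n-1}M$. Its limit $U(x)$ therefore exists in $D$, and $\|U(x)-T(x)\|\leq M$. The map $U:C\to D$ is an isometry with $U(2x)=2U(x)$, so it is standard. Given $y\in D$ and $n\geq0$, there is $x\in C$ with $\|U(x)-2^ny\|\leq M+\delta$, and then $\|U(2^{-n}x)-y\|\leq2^{-n}(M+\delta)$. Thus $U(C)$ is dense in $D$. It is also complete, so $U(C)=D$. By Lemma~\ref{lem:exact}, $U$ extends to a linear isometry of $X$ onto $D-D$. This subspace is complete and dense, and hence equals $Y$.
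\end{proof}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C$ is absolutely dominating, Lemma~\ref{lem:linear} provides $U$. If $D$ is absolutely dominating, we apply the lemma to $W$ and let $U$ be the inverse of the resulting isometry. By \eqref{eq:inverse},
\[
 \|T(x)-Ux\|=\|U^{-1}T(x)-x\|
 \leq\sup_{y\in D}\|U^{-1}y-W(y)\|+\eps+\delta<\infty.
\]
In either case $Ux=\lim_{t\to\infty}T(tx)/t$ for $x\in C$, which proves uniqueness.

Since $U(C)=D$, both cones are absolutely dominating. The map $S=U^{-1}T$ is a $\delta$-surjective $\eps$-isometry of $C$ at bounded distance from the identity. Parts (ii) and (iii) of Theorem~\ref{thm:rigidity} give \eqref{eq:main} and \eqref{eq:main-delta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:preduals}]
We apply Theorem~\ref{thm:main} to the self-adjoint parts of the preduals. The adjoint of $U$ is an order isomorphism of $\mathcal N_{\mathrm{sa}}$ onto $\mathcal M_{\mathrm{sa}}$. It is unital, since $\|\omega\|=\omega(1)$ for positive $\omega$. By Kadison's theorem \cite{Kadison}, a unital order isomorphism between $C^*$-algebras is a Jordan $*$-isomorphism. This gives $J$ with $U\omega=\omega\circ J$.

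Put $S=U^{-1}T$. Every self-adjoint normal functional has a Jordan decomposition $c-c'$ with $\|c-c'\|=\|c\|+\|c'\|$. Hence Lemma~\ref{lem:rays}(c) gives $\|v(\omega,\omega')\|\leq3\eps$ for all $\omega,\omega'\in\mathcal M_*^+$. For a standard map we take $\omega'=0$. For a surjective map we argue as in \cite{Looi}. Choose $\omega_0$ with $S(\omega_0)=0$. Then $\|S(0)\|+\|\omega_0\|=\|v(0,\omega_0)\|\leq3\eps$, and the choices $\omega'=0$ and $\omega'=\omega_0$ give
\[
 \|S(\omega)-\omega\|\leq3\eps+\min\{\|S(0)\|,\|\omega_0\|\}\leq\frac92\eps.
 \qedhere
\]
\end{proof}

\section{The optimal constant for Banach lattices}\label{sec:lattices}

In a Banach lattice, many of the sets $F_c$ have a center of symmetry. Their centers detect the positive part of any vector, so that a single differentiation suffices for the final estimate. For the lattice facts used below, see \cite{AB}.

\subsection{The upper bound}

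\begin{lemma}\label{lem:center}
Let $X$ be a Banach lattice, and let $u,v\in X$ and $\theta\geq0$. Suppose that
\[
 |p_c(u+v)-p_c(u)|\leq\theta,\qquad |p_c(-u-v)-p_c(-u)|\leq\theta
\]
for every $c\in X_+$. Then $\|v_+\|\leq\theta$.
\end{lemma}

\begin{proof}
We may replace $X$ by the closed sublattice generated by $u$ and $v$, and so assume that $X$ is separable. Consider the closed ideal $I=\{w\in X:|w|\wedge v_-=0\}$, which contains $v_+$.

For fixed $h\in I_+$, the nonnegative function $c\mapsto p_c(h)+p_c(-h)$ is upper semicontinuous, since each term is an infimum of continuous functions. It vanishes at $c+th$ for all but countably many $t>0$, because $t\mapsto\|c+th\|$ is convex. Its zero set is thus a dense $G_\delta$ subset of $I_+$. At a point $c$ of this set, all members of $F_c$ take the same value at $h$. We apply Baire's theorem to a countable dense set of vectors $h\in I_+$. Given $\eta>0$, we obtain $c\in I_+$ such that $\|c-v_+\|<\eta$ and all members of $F_c$ agree on $I$.

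The annihilator of $I$ is a band in $X^*$. Let $Q$ be the band projection which has this kernel. For $\varphi\geq0$ and $w\geq0$ it is given by
\[
 (Q\varphi)(w)=\sup\{\varphi(z):z\in I,\ 0\leq z\leq w\}.
\]
Hence $Q\varphi=\varphi$ on $I$ and $(Q\varphi)(v_-)=0$ for every $\varphi\in X^*$. By the choice of $c$, the functional $\varphi_0=Q\varphi$ is the same for all $\varphi\in F_c$. Since $|2Q\varphi-\varphi|=|\varphi|$, the reflection $\varphi\mapsto2\varphi_0-\varphi$ maps $F_c$ onto itself. It follows that $\varphi_0\in F_c$ and
\[
 p_c(w)-p_c(-w)=2\varphi_0(w),\qquad w\in X.
\]
Taking $w=u+v$ and $w=u$, we find $\varphi_0(v)\leq\theta$. But $\varphi_0(v)=\varphi_0(v_+)\geq\|c\|-\eta\geq\|v_+\|-2\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{The lower bound}

We construct approximate isometries as flows. The coordinates will move in alternating directions and on widely separated scales. As a result, only about half of them can cooperate in changing any one distance.

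\begin{lemma}\label{lem:example}
Let $1<p<\infty$ and $K<2^{1+1/p}$. There are $n\geq1$, $\eps>0$ and a standard bijective $\eps$-isometry $T$ of the positive cone of $\ell^p_n$ such that
\[
 K\eps<\sup_x\|T(x)-x\|<\infty.
\]
\end{lemma}

\begin{proof}
Let $n=2m$ and $R\geq2$. Put $\lambda_i=R^{2i}$ and $z=(2\lambda_1,\ldots,2\lambda_n)$. For $x\geq0$, define
\[
 f_i(x)=\min\Bigl\{1,\frac{x_i}{\lambda_i}\Bigr\}
 +\Bigl(1-\frac{\|x-z\|}{\lambda_i}\Bigr)_+,
 \qquad V(x)=\bigl((-1)^if_i(x)\bigr)_{i=1}^n.
\]
The function $f_i$ takes values in $[0,2]$ and has Lipschitz constant at most $2/\lambda_i$. It equals $0$ when $x_i=0$, and $1$ when $x_i\geq3\lambda_i$. Thus $x\mapsto V(x_+)$ is a bounded Lipschitz vector field on $\mathbb R^n$ which is tangent to every coordinate hyperplane. Its flow $(T_t)_{t\in\mathbb R}$ restricts to bijections of the positive cone which fix zero and lie at bounded distance from the identity.

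Let $x\neq y$ be positive, let $d=\|x-y\|$, and let $\varphi$ be the norming functional of $x-y$. Then $|\varphi_i|=(|x_i-y_i|/d)^{p-1}$, and
\begin{equation}
 \varphi(V(x)-V(y))=\sum_{i=1}^n(-1)^i\sigma_i|\varphi_i|,
 \qquad \sigma_i=\sgn(x_i-y_i)\bigl(f_i(x)-f_i(y)\bigr).
 \label{eq:speed}
\end{equation}
By symmetry we may assume that $\rho:=\|y-z\|\leq\|x-z\|$. Then $\|x-z\|\geq d/2$.

A term of the sum with $\lambda_i\geq Rd$ has absolute value at most $2/R$. At most one index satisfies $d/R<\lambda_i<Rd$, and its term has absolute value at most $2$. If $\lambda_i\leq d/R$ and $\max\{x_i,y_i\}<3\lambda_i$, the bound is $2(3/R)^{p-1}$. We fix $R$, depending on $n$ and $p$, so large that all these terms together contribute at most $3$.

For the remaining indices, $\lambda_i\leq d/R$ and $\max\{x_i,y_i\}\geq3\lambda_i$. The second summand in $f_i(x)$ then vanishes. If $\lambda_i\leq\rho$, it also vanishes in $f_i(y)$, and so $0\leq\sigma_i\leq1$. If $\lambda_i>\rho$, then $\lambda_i<y_i<3\lambda_i\leq x_i$, and so $\sigma_i=1-f_i(y)\in[-1,0]$. The first case occurs on an initial segment of the indices and the second on the complementary segment. Because of the factor $(-1)^i$, at most $m+1$ of the remaining terms are positive and at most $m+1$ are negative. By H\"older's inequality, their sum has absolute value at most $(m+1)^{1/p}$.

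Thus \eqref{eq:speed} is bounded in absolute value by $\kappa=(m+1)^{1/p}+3$. This expression is the derivative of the distance between two trajectories, so $T_t$ is a $\kappa t$-isometry for $t>0$. Since $f_i(z)=2$ for every $i$,
\[
 \lim_{t\to0^+}\frac{\|T_t(z)-z\|}{\kappa t}
 =\frac{\|V(z)\|}{\kappa}
 =\frac{2(2m)^{1/p}}{(m+1)^{1/p}+3}.
\]
The right side exceeds $K$ when $m$ is large. We take $T=T_t$ and $\eps=\kappa t$ with $t$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The isometry $U$ of Theorem~\ref{thm:main} maps $X_+$ onto $Y_+$, so it is a lattice isomorphism. Put $S=U^{-1}T$. By Lemma~\ref{lem:rays}(a) and (b), with $\delta=0$, the vectors $u=x-y$ and $v=v(x,y)$ satisfy the hypotheses of Lemma~\ref{lem:center} with $\theta=2\eps$. Hence $\|v_+\|\leq2\eps$. Interchanging $x$ and $y$ gives $\|v_-\|\leq2\eps$. Since $w=Uv$, this proves \eqref{eq:lattice}. It follows that $\|w\|\leq4\eps$, and in $\ell^p$ that $\|w\|^p=\|w_+\|^p+\|w_-\|^p\leq2(2\eps)^p$.

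For the lower bounds, extend the map of Lemma~\ref{lem:example} to the positive cone of $\ell^p$ by leaving the other coordinates unchanged. It remains an $\eps$-isometry, because $s\mapsto(s^p+b^p)^{1/p}$ is $1$-Lipschitz on $[0,\infty)$ for each $b\geq0$. The identity is the only linear map at bounded distance from it. Hence $2^{1+1/p}$ is optimal for $\ell^p$. Letting $p\to1$ shows that $4$ is optimal for Banach lattices.
\end{proof}

\section{Instability on a generating cone}\label{sec:instability}

We group the coordinates of $\ell^1$ into pairs and move mass within each pair. A unit of time will move a bounded amount of mass in each of many pairs, whose total masses decrease very rapidly. The renorming makes the distance between two points insensitive to the motion in the lighter pairs, while in the heavier pairs the two points move almost in parallel.

For $x\in\ell^1$ and $j\geq1$, put
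\[
 s_j(x)=x_{2j-1}+x_{2j},\qquad a_j(x)=x_{2j-1}-x_{2j},\qquad
 r_j(x)=\sum_{i>j}s_i(x),
\]
and write $s(x)=(s_j(x))_j$ and $a(x)=(a_j(x))_j$. Then $\|x\|_1=\sum_j\max\{|s_j(x)|,|a_j(x)|\}$, and the positive cone $C$ is given by the inequalities $|a_j|\leq s_j$. For $0\leq k\leq\infty$, consider the seminorm
\[
 m_k(x)=\sum_{j\leq k}\max\{|s_j(x)|,|a_j(x)|\}+\sum_{j>k}|s_j(x)|.
\]
These seminorms increase to $m_\infty=\|\cdot\|_1$. We may assume that $0<\eta\leq1/2$. With $\gamma_k=1+2^{-k}\eta$ and $\gamma_\infty=1$, define
\begin{equation}
 \|x\|=\max_{0\leq k\leq\infty}\gamma_km_k(x).
 \label{eq:renorming}
\end{equation}
The maximum is attained because $\gamma_km_k(x)\to\gamma_\infty m_\infty(x)$. Clearly $\|x\|_1\leq\|x\|\leq(1+\eta)\|x\|_1$.

Let $M_j=2\gamma_j/(\gamma_j-\gamma_{j+1})$, so that $M_j\geq4$. For $x\in C$, put
\[
 q_j(x)=|a_j(x)|+M_j(1+r_j(x)),\qquad
 h_j(x)=\Bigl(1-\frac{q_j(x)}{s_j(x)}\Bigr)_+,
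\]
with $h_j(x)=0$ if $s_j(x)=0$. Then $0\leq h_j\leq1$, and $h_j(x)=0$ unless $j$ belongs to
\[
 J(x)=\{j:s_j(x)>M_j(1+r_j(x))\}.
\]
If $j\in J(x)$ and $i>j$, then
\begin{equation}
 s_j(x)>4,\qquad s_j(x)>M_js_i(x)\geq4s_i(x).
 \label{eq:lacunary}
\end{equation}
Consequently $J(x)$ has at most $\log_4(1+\|x\|_1)$ elements. The sum $\sum_jh_j(x)$ is unbounded on $C$, but the norm detects only a bounded part of its variation.

\begin{lemma}\label{lem:hidden}
Let $x,y\in C$, and let $k$ satisfy $\|x-y\|=\gamma_km_k(x-y)$. Then
\[
 \gamma_k\sum_{j\leq k}|h_j(x)-h_j(y)|\leq10.
\]
\end{lemma}

\begin{proof}
Put $d=\|x-y\|_1$. Positivity gives
\[
 |a_i(x-y)|\leq s_i(x)+s_i(y)\leq|s_i(x-y)|+2s_i(x),
\]
and hence $m_j(x-y)\geq d-2r_j(x)$. For $1\leq j<k$, the choice of $k$ yields
\[
 \gamma_j(d-2r_j(x))\leq\gamma_km_k(x-y)\leq\gamma_{j+1}d,
\]
that is,
\begin{equation}
 d\leq M_jr_j(x),\qquad 1\leq j<k.
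 \label{eq:active}
\end{equation}
Next, $s_jh_j=(s_j-q_j)_+$ on $C$, so
\[
 s_j(x)\bigl(h_j(x)-h_j(y)\bigr)
 =(s_j-q_j)_+(x)-(s_j-q_j)_+(y)+s_j(y-x)h_j(y).
\]
It follows that
\begin{equation}
 s_j(x)|h_j(x)-h_j(y)|
 \leq2|s_j(x-y)|+|a_j(x-y)|+M_j|r_j(x-y)|\leq M_jd.
 \label{eq:lipschitz}
\end{equation}

Let $j_1<\cdots<j_n$ be the elements of $J(x)$ which do not exceed $k$. Each of them contributes at most $1$ to the sum in the lemma. If $n\geq3$, then \eqref{eq:active} applies to $j_{n-1}$ and gives $d\leq s_{j_{n-1}}(x)$. For $l\leq n-2$, we obtain from \eqref{eq:lipschitz} and \eqref{eq:lacunary} that
\[
 |h_{j_l}(x)-h_{j_l}(y)|
 \leq\frac{M_{j_l}d}{s_{j_l}(x)}
 \leq\frac{s_{j_{n-1}}(x)}{s_{j_{l+1}}(x)}
 \leq4^{-(n-2-l)}.
\]
Thus the indices in $J(x)$ contribute at most $2+4/3$. By symmetry the same is true of those in $J(y)$, and all other terms vanish. The sum is therefore at most $20/3$, and $\gamma_k\leq3/2$.
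\end{proof}

We also need to control exact isometries for the new norm, since Theorem~\ref{thm:main} does not apply to it.

\begin{lemma}\label{lem:fixed}
Let $\Phi$ be a surjective isometry of $C$ for the norm \eqref{eq:renorming} which is asymptotic to the identity. Then $\Phi(z)=z$ for every $z\in C$ with $a(z)=0$.
\end{lemma}

\begin{proof}
Let $v=(\Phi(x)-\Phi(y))-(x-y)$, and suppose that $\sigma=\|s(v)\|_1>0$. Define $c,c'\in C$ by $s(c)=s(v)_+$, $s(c')=s(v)_-$ and $a(c)=a(c')=0$. Then $\|c'-c\|=\gamma_0\sigma=\|c\|+\|c'\|$. For $t\geq1$ and $k\geq1$,
\[
 m_0\bigl(t(c'-c)+v\bigr)=(t-1)\sigma,\qquad
 \gamma_km_k\bigl(t(c'-c)+v\bigr)\leq\gamma_1(t\sigma+\|v\|_1).
\]
For large $t$ the norm of this vector is thus $\gamma_0(t-1)\sigma$. Hence $p_{c'-c}(v)=-\gamma_0\sigma<0$, contrary to Lemma~\ref{lem:rays}(c). We conclude that $s(\Phi(x))=s(x)+s(\Phi(0))$ for all $x\in C$. Taking $x=\Phi^{-1}(0)$ shows that $s(\Phi(0))=0$.

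It follows that $\Phi$ maps the bounded set $B=\{x\in C:s(x)=s(z)\}$ onto itself. Since $a(z)=0$, so does the reflection $R(x)=2z-x$. We finish with the argument of \cite{Vaisala}. Let $\lambda<\infty$ be the supremum of $\|\Psi(z)-z\|$ over all surjective isometries $\Psi$ of $B$. For each such $\Psi$,
\[
 \lambda\geq\|\Psi^{-1}R\Psi(z)-z\|=\|R\Psi(z)-\Psi(z)\|=2\|\Psi(z)-z\|.
\]
Hence $\lambda=0$, and $\Phi(z)=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instability}]
Consider on $C$ the differential equations
\[
 \dot s_j=0,\qquad \dot a_j=h_j,\qquad j\geq1.
\]
The set $J(x)$ depends only on $s(x)$. For fixed $s$ we therefore have finitely many nontrivial scalar equations, which are uncoupled. Their right sides are Lipschitz in $a_j$ and vanish at $a_j=\pm s_j$. They define a group $(T_t)_{t\in\mathbb R}$ of bijections of $C$ fixing zero. For initial points near a given one, \eqref{eq:lacunary} confines the motion to a fixed finite set of pairs. Continuous dependence of solutions on parameters shows that each $T_t$ is a homeomorphism.

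Fix $x,y\in C$ and put $u(t)=T_t(x)-T_t(y)$. This curve is continuously differentiable, and $t\mapsto\|u(t)\|$ is Lipschitz. At a point $t$ where the latter function is differentiable, choose $k$ with $\|u(t)\|=\gamma_km_k(u(t))$. For every $t'$,
\[
 \|u(t')\|\geq\gamma_km_k(u(t'))\geq\|u(t)\|-\gamma_km_k\bigl(u(t')-u(t)\bigr).
\]
Letting $t'\to t$ from either side and using Lemma~\ref{lem:hidden}, we obtain
\[
 \Bigl|\frac{d}{dt}\|u(t)\|\Bigr|\leq\gamma_km_k(\dot u(t))
 =\gamma_k\sum_{j\leq k}|h_j(T_t(x))-h_j(T_t(y))|\leq10.
\]
Thus $T=T_1$ is a standard $10$-isometry. It is asymptotic to the identity, because
\[
 \|T(x)-x\|\leq\tfrac32\log_4(1+\|x\|_1).
\]

For $n\geq1$, define $z_n\in C$ by $a(z_n)=0$, by $s_j(z_n)=0$ for $j>n$, and successively by
\[
 s_j(z_n)=2M_j(1+r_j(z_n)),\qquad j=n,n-1,\ldots,1.
\]
Along the trajectory of $z_n$, for $0\leq t\leq1$ and $j\leq n$, we have $|a_j|\leq1$ and $s_j\geq8$. Hence $h_j\geq\frac12-\frac18$, and
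\begin{equation}
 \|T(z_n)-z_n\|\geq\frac{3n}8.
 \label{eq:drift}
\end{equation}

Suppose that $\Phi$ is at bounded distance from $T$ on $C$. Then $\|\Phi(x)-x\|=o(\|x\|)$ on $C$. If $\Phi$ is affine, it must be a translation, which contradicts \eqref{eq:drift}. If $\Phi$ is a surjective isometry of $C$, it fixes every $z_n$ by Lemma~\ref{lem:fixed}, which again contradicts \eqref{eq:drift}. This proves the theorem for $\eps=10$. For other values of $\eps$ we use the map $x\mapsto\lambda T(x/\lambda)$ with $\lambda=\eps/10$.
\end{proof}

\begin{remark}
On $C$, the norm \eqref{eq:renorming} equals $\gamma_0\|\cdot\|_1$. It is therefore additive on the cone, and $-e\leq u\leq e$ implies $\|u\|\leq\|e\|$. Thus the example satisfies the reverse of \eqref{eq:domination}. Of the two inequalities which make up regularity, one implies stability and the other does not.
\end{remark}

\begin{remark}
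Two questions remain. By Theorems~\ref{thm:main} and~\ref{thm:lattice}, the best constant in \eqref{eq:main} lies between $4$ and $8$, and we have not determined it. We also do not know whether every exact surjective isometry between generating cones is affine. For total cones this is false, by a variant of the example in \cite[Section~2]{MO}. The nonnegative nonincreasing functions form a total cone in $L^1(0,\infty)$, and passing to the distribution function reflects their subgraphs in the diagonal. This is an involutive isometry which fixes $0$ and $\mathbf 1_{(0,1)}$ but sends $2\cdot\mathbf 1_{(0,1)}$ to $\mathbf 1_{(0,2)}$.
\end{remark}

\end{document}
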